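# Flux tube and type B solutions in the Abelian gauge model: existence, critical fields and Gibbs free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static cylindrically symmetric solutions of the Ginzburg–Landau equations which approach the normal state in a uniform external field $H$. The first examples, the type B and flux tube solutions, were found numerically by Obukhov and Schunck. We prove that, for every coupling constant, winding number and number of nodes, a connected family of such solutions runs from a Landau level to the thermodynamic critical field $H_c$. We find the exact range of fields in which solutions exist and the law by which the magnetization diverges at $H_c$. Between $H_c$ and $H_{c_2}$ in a type II superconductor, the lowest Gibbs free energy decreases strictly and without bound as the winding grows. Thus flux tubes lie below type B solutions, but no flux tube is energetically the most preferable.

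## 1. Introduction

The best known solutions of the Ginzburg–Landau equations, or of the static Abelian Higgs model, are the vortices [1,2]. They are threads of normal phase in a superconducting background. Obukhov and Schunck [3] considered the opposite arrangement, a superconducting cylinder or tube in a normal background. They integrated the equations numerically for winding number $N=0$ (type B solutions) and $N=\pm1$ (flux tubes), with at most one node and for several values of the coupling $\lambda=\kappa^2$. Their families start at eigenvalues of the linearized problem, and the magnetization appears to diverge at $H_c$. They supported the latter observation by a formal comparison of divergent integrals. They also proposed that the nodeless flux tube is the most favourable configuration between $H_c$ and $H_{c_2}$.

The related literature concerns other boundary conditions. Existence, stability and uniqueness of symmetric vortices are treated in [4,5,6]. Radial solutions in a finite cylinder are analysed in [7,8], and such solutions with nodes were computed in [9]. The planar normal–superconducting wall is studied in [10]. A Gibbs–Thomson correction to $H_c$ was derived by matched asymptotics in [11] for a giant vortex, where the normal phase is inside. We know of no proof, away from the self-dual coupling, that the solutions of [3] exist.

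We call these solutions *localized*, and prove the following.

1. For all $\lambda>0$, $N\in\mathbb Z$ and $n\ge0$, a connected family with $n$ nodes joins the field $\lambda/(2n+1+N+|N|)$ to $H_c$ (Theorem 2).
2. For $\lambda\neq\frac12$, localized solutions exist if and only if $0<H<\max(H_c,H_{c_2})$ (Corollary 2). Nodeless ones with a given $N\le0$ exist if and only if $H$ lies strictly between $H_c$ and $H_{c_2}$ (Theorem 4).
3. As the radius $R$ of the superconducting region grows,
$$R\,(H_c^2-H^2)\to\sigma+\tfrac83\,nH_c,$$
where $\sigma$ is the surface tension of the planar wall (Theorem 3). This forces some families to cross $H_c$ and turn back.
4. For $H_c<H<H_{c_2}$, the lowest Gibbs free energy decreases strictly to $-\infty$ along $N=0,-1,-2,\dots$ (Theorem 5).

We use Rabinowitz's bifurcation theorem and his device of counting nodes [12], Bogomolny's first order expressions [13], and maximum principle arguments in the spirit of [14] and [5].

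Section 2 sets up the model. Section 3 bounds the external field, and Section 4 gives uniform estimates on the profiles. The families are constructed in Section 5 and followed to $H_c$ in Section 6. Sections 7 and 8 treat nodeless solutions and their energies, and Section 9 is a short discussion. The Appendix deals with the planar wall.

## 2. Gibbs functional and regularity conditions

### 2.1 Equations of motion

We use the dimensionless variables of [3], in which $H_c=\sqrt{\lambda/2}$ and $H_{c_2}=\lambda$. The material is of type I for $\lambda<\frac12$ and of type II for $\lambda>\frac12$. The gauge potential is $f(r)\,d\theta$ and the scalar field $\varphi(r)$ is real. Put
$$A=f/r,\qquad h=f'/r=A'+A/r,\qquad \Delta=\partial_r^2+r^{-1}\partial_r .$$
The equations are
$$h'=\varphi^2A,\qquad \Delta\varphi=-W\varphi,\qquad W:=\lambda(1-\varphi^2)-A^2 .\tag{2.1}$$
The first is equivalent to $\Delta A=(\varphi^2+r^{-2})A$. The Gibbs free energy relative to the normal state (up to a constant factor) and the magnetization are
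$$\mathcal G=\int_0^\infty\!\big[(h-H)^2+\varphi'^2+A^2\varphi^2+H_c^2(\varphi^4-2\varphi^2)\big]r\,dr,\qquad M=2\pi\!\int_0^\infty\!(h-H)\,r\,dr .$$

### 2.2 Localized solutions

A *localized solution* with winding $N$ in the field $H>0$ is a solution of (2.1) on $(0,\infty)$ such that:

- $\varphi\not\equiv0$ and $f(0)=N$;
- $\varphi$ and $h$ are bounded near $0$;
- $\varphi\to0$ and $h\to H$ as $r\to\infty$.

Physically $N$ is an integer, but Sections 2, 3 and 7 are valid for real $N$.

Since $W+N^2/r^2$ is bounded near the axis, the usual Volterra iteration gives
$$\varphi=b\,r^{|N|}(1+O(r^2)),\qquad r\varphi'=\big(|N|+O(r^2)\big)\varphi,\qquad b\ne0.\tag{2.2}$$
In particular $h(0)$ exists. At infinity $A\sim Hr/2$, so $\varphi$, $\varphi'$ and $h-H$ have Gaussian decay, and $\mathcal G$ and $M$ are finite. The maximum principle gives $|\varphi|<1$. The zeros of $\varphi$ in $(0,\infty)$, called *nodes*, are simple and finite in number.

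**Lemma 1.** *There is $r_0\ge0$ with the following properties. On $(0,r_0]$, $|A|$ decreases and $|f|\le2|N|$. On $(r_0,\infty)$, the functions $A,A',h$ are positive and $h$ increases. If $N\le0$, then $f(r_0)=0$, and $h>0$ and $2f<r^2h$ everywhere. If $N>0$, then $f>0$ and $h$ increases everywhere.*

*Proof.* The product $fh$ is strictly increasing, because $(fh)'=rh^2+\varphi^2f^2/r$. Both factors are positive for large $r$. If $N=0$, it follows that $f,h>0$, and we put $r_0=0$. If $N\neq0$ and $f(r_0)=0$, then $fh$ vanishes only at $r_0$, and $h(r_0)\ne0$. Hence $h>0$ and $N<0$. Conversely, $N<0$ forces such a zero.

For $N\le0$ and $r>r_0$, the field $h$ increases. Thus $f=\int_{r_0}^rh\,t\,dt<r^2h/2$ and $A'=h-f/r^2>0$.

For $N>0$ we have $f>0$, so $h$ and $rA'$ increase. Let $r_0$ be the zero of $A'$. Beyond it $h>A/r>0$. Before it $r^2h\le f\le N+r^2h/2$, whence $f\le2N$. ∎

### 2.3 Three identities

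First, the function $E=\varphi'^2-A^2\varphi^2+h^2-H_c^2(1-\varphi^2)^2$ satisfies
$$E'=\tfrac2r(A^2\varphi^2-\varphi'^2),\qquad (r^2E)'=2r\big[h^2-H_c^2(1-\varphi^2)^2\big],\tag{2.3}$$
and $E(\infty)=H^2-H_c^2$. Integration gives the virial identity
$$\int_0^\infty\big[h^2-H^2+H_c^2(2\varphi^2-\varphi^4)\big]r\,dr=0.\tag{2.4}$$

Second, let $w=\varphi'+A\varphi$, $S=h-\lambda(1-\varphi^2)$ and $\omega=r\exp(-\int_1^rA)$. Then
$$(\omega w)'=\omega\varphi S,\qquad S'=\varphi w+(2\lambda-1)\varphi\varphi'=\varphi(A\varphi+2\lambda\varphi').\tag{2.5}$$
The product $\omega w$ vanishes at infinity. If $N\le0$, it also vanishes at the origin.

Third, $P=\varphi'^2-W^2/2\lambda$ satisfies
$$P'=-\tfrac2r\varphi'^2+\tfrac1\lambda W(A^2)',\qquad E=P+h^2-A^2(1-A^2/2\lambda).\tag{2.6}$$

**Lemma 2.** *Consider any solution of (2.1). If $P<0<W$ at $r_1$ and $(A^2)'\le0$ on $[r_1,r_2]$, then $W>0$ and $P\le P(r_1)$ on $[r_1,r_2]$. The condition $P<0<W$ holds at every positive local maximum of $|\varphi|$ at which $(A^2)'\ne0$.*

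*Proof.* By (2.6), $P$ does not increase while $W>0$, and $W$ cannot vanish while $P<0$. At a positive local maximum, $\varphi'=0$ and $W\ge0$. If $W=0$ there, then $\varphi''=0$ and $\varphi'''=(A^2)'\varphi\ne0$, which is impossible at a maximum. ∎

## 3. Upper bound on the external field

Put $\Lambda=\max(\lambda,\frac12)$.

**Theorem 1.** *Every localized solution has $H<\max(H_c,H_{c_2})$ if $\lambda\ne\frac12$, and $H\le\frac12$ if $\lambda=\frac12$. Moreover $|h|\le\Lambda$.*

*Proof.* The functions $Q_\pm=\frac12\varphi^2\pm h$ satisfy
$$\Delta Q_\pm=(\varphi'\pm A\varphi)^2+\varphi^2\big[Q_\pm-\lambda+(\lambda-\tfrac12)\varphi^2\big]\ \ge\ \varphi^2(Q_\pm-\Lambda).$$
Also $rQ_\pm'\to0$ at the origin, and $Q_\pm\to\pm H$ at infinity. The maximum principle gives $Q_\pm\le\max(H,\Lambda)$. So the bound on $h$ will follow from the bound on $H$.

*The case $\lambda\ge\frac12$.* Identity (2.4) can be written as
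$$\int_0^\infty\big[(H-Q_+)(H-Q_-)+(H-\lambda)\varphi^2+\tfrac14(2\lambda-1)\varphi^4\big]r\,dr=0 .$$
If $H\ge\lambda$, all three terms are nonnegative. This forces $H=\lambda=\frac12$.

*The case $\lambda<\frac12$.* We may assume $H>\lambda$, and we must show $E(\infty)<0$. Take $\varphi>0$ beyond the last node $\rho$, with $\rho=0$ if there is none. Since $S(\infty)>0$, (2.5) gives $w<0$ for large $r$.

Let $r_2\ge0$ be minimal with $w<0$ on $(r_2,\infty)$. If there is a node, or if $N>0$, then $w>0$ just after $\rho$, so $r_2>\rho$. In every case $\omega w$ vanishes at $r_2$, and therefore $S(r_2)\le0$.

Let $r_3\ge r_2$ be minimal with $\varphi'<A\varphi$ on $(r_3,\infty)$. By (2.3), $E$ is strictly decreasing on this interval. At $r_3$ we have $\varphi'^2=A^2\varphi^2$; here $r_3=0$ is possible only for $N=0$.

If $r_3>r_2$, then $2A\varphi=w<0$ at $r_3$. Hence $A<0$ on $(r_2,r_3)$ by Lemma 1, and on that interval
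$$S'=2\lambda\varphi w+(1-2\lambda)A\varphi^2<0 .$$
So in all cases $h\le\lambda(1-\varphi^2)\le H_c(1-\varphi^2)$ at $r_3$. If $h(r_3)\ge0$, this gives $E(r_3)\le0$, as required.

If $h(r_3)<0$, then $N>0$ and $r_3=r_2$. Since $\varphi(\rho)=0$ and $\varphi'(r_3)=-A\varphi<0$, the function $\varphi$ has a local maximum in $(\rho,r_3)$. Let $r_4>r_3$ be the zero of $h$. On $(0,r_4]$ we have $A'<0<A$, so Lemma 2 gives $P<0$ and $A^2<\lambda$ at $r_4$. Then $E(r_4)<0$ by (2.6). ∎

## 4. Profiles with a given number of nodes

Fix $\lambda$, an integer $N$ and the number $n$ of nodes. In Sections 4–6, $C$ and $c$ are positive constants depending only on these data.

Put $\theta=\sqrt\lambda/2$ and $r_*=1+2|N|/\theta$. Let $L$ be the smallest $r\ge\max(r_*,r_0)$ with $A(r)\ge\theta$. By Lemma 1, $|A|<\theta$ on $[r_*,L)$, and either $L=r_*$ or $A(L)=\theta$. Let $\chi$ be the indicator function of $(L,\infty)$. Let $d(r)$ be the distance from $r$ to the set consisting of $0$, $L$ and the nodes.

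**Lemma 3.** *We have $H\ge c$, the nodes lie in $(c,L+C)$, and*
$$|\varphi'|+|A\varphi|+|h-H\chi|+|\varphi^2-1+\chi|\le Ce^{-c\,d(r)}\qquad(r>0),\tag{4.1}$$
$$|A|+|h|\le Ce^{-c\min(r,\,L-r)}\qquad(1\le r\le L).\tag{4.2}$$

*Proof.* By Theorem 1, $|f-N|\le\Lambda r^2/2$. Hence (2.2) holds uniformly on $(0,c]$, with $|b|\le C$. This keeps the nodes away from $0$ and gives the estimates on any fixed bounded interval.

*The interval $[r_*,L]$.* Here $W\ge\lambda/2$ wherever $|\varphi|\le\frac12$. The function $y=\sqrt r\,\varphi$ solves $y''+(W+\frac1{4r^2})y=0$. By Sturm's comparison theorem, every closed nodeless subinterval of length $\ell=\pi\sqrt{2/\lambda}$ contains a point where $|\varphi|>\frac12$. Also, $|\varphi|$ has no local minimum with value in $(0,\frac12]$. Therefore $|\varphi|>\frac12$ at all points farther than $\ell$ from $r_*$, $L$ and the nodes.

On each maximal interval $(\alpha,\beta)$ of such points, $Z=1-|\varphi|+4A^2$ satisfies
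$$\Delta Z\ge\tfrac34\lambda(1-|\varphi|)+A^2\ge cZ .$$
Comparison with $C(e^{-c(r-\alpha)}+e^{-c(\beta-r)})$, with a smaller $c$, gives $Z\le Ce^{-cd}$. The equations then bound $\varphi'$, $A'$ and $h$ in the same way. This proves (4.1) for $r\le L$.

The interval $[r_*,r]$ contains a point at distance at least $(r-r_*)/(2n+2)$ from its ends and from the nodes. The analogous statement holds for $[r,L]$. By Lemma 1, $|A(r)|$ is at most the value of $|A|$ at one of these two points. This gives (4.2) for $A$, and the equation for $A$ gives it for $h$.

*The interval $[L,\infty)$.* By (4.2) there is a constant $C_0$ such that $|A(L-C_0)|\le\theta/2$ whenever $L>r_*+2C_0$. In that case some $t<L$ has $A(t)>0$ and $A'(t)\ge\theta/2C_0$. Then $t>r_0$, so $h(L)\ge h(t)\ge c$. If instead $L\le r_*+2C_0$, then $h(L)\ge A(L)/L\ge c$.

Since $h$ increases beyond $L$, we obtain $H\ge c$ and
$$c(r-L)\le A(r)\le C(1+r-L).$$
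Thus $W\le-1$ for $r\ge L+C$. By the maximum principle there are no nodes in that region, and $|\varphi|\le Ce^{-(r-L)}$. The equations give the remaining bounds. ∎

The virial identity (2.4) is equivalent to
$$\tfrac12(H_c^2-H^2)L^2=\int_0^\infty\Big[H_c^2\big((1-\varphi^2)^2-\chi\big)-\big(h^2-H^2\chi\big)\Big]r\,dr .\tag{4.3}$$
Inserting (4.1) here and in the definition of $M$, we find
$$|H^2-H_c^2|\le C/L,\qquad |M+\pi HL^2|\le CL.\tag{4.4}$$

## 5. Linearized system and global families

Put $H_{N,n}=\lambda/(2n+1+N+|N|)$.

**Theorem 2.** *For every $\lambda>0$, $N\in\mathbb Z$ and $n\ge0$ there is a connected set $\mathcal C_{N,n}$ which consists of the normal state at $H=H_{N,n}$ and of localized solutions with winding $N$ and exactly $n$ nodes. On it $M$ takes every negative value, and $H\to H_c$ as $M\to-\infty$. In particular, such a solution exists for every $H$ strictly between $H_{N,n}$ and $H_c$.*

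We use the following theorem [12]. Consider $u=\nu Tu+\mathcal N(\nu,u)$ in a real Banach space. Assume that $T$ is linear and compact, that $\mathcal N$ is completely continuous, and that $\mathcal N=o(\|u\|)$ at $u=0$, uniformly for bounded $\nu$. Let $1/\nu_0$ be an eigenvalue of $T$ of odd multiplicity. Then, in the closure of the set of solutions with $u\ne0$, the component of $(\nu_0,0)$ is unbounded or contains a point $(\nu_1,0)$ with $\nu_1\neq\nu_0$.

*Proof of Theorem 2.* Set $x=\sqrt H\,r$, $\nu=\lambda/H$ and $f_0=N+x^2/2$. Consider the radial oscillator $\mathcal L=-\Delta+f_0^2/x^2$ on $L^2(x\,dx)$. Its form domain $\mathcal H$ has the norm
$$\|\varphi\|^2=\int_0^\infty\big[\varphi'^2+(N^2x^{-2}+x^2)\varphi^2\big]x\,dx .$$
The eigenvalues $2j+1+N+|N|$ are simple, and $\mathcal L^{-1}:L^2\to\mathcal H$ is compact.

*Elimination of the gauge field.* For $(\nu,\varphi)\in\mathbb R\times\mathcal H$, put $k=|\nu|\varphi^2/\lambda$. Since $\int\varphi^2dx=-2\int x\varphi\varphi'dx$, the function $k$ depends continuously on $(\nu,\varphi)$ in the norm $\int|k|(|N|/x+1+x^3)\,dx$. This norm is at most $C|\nu|\|\varphi\|^2$.

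Write $f=f_0+\eta$. Let $Y$ be the space of functions with $\eta(0)=0$ and $\|\eta\|_Y^2=\int\eta'^2\,dx/x<\infty$. They satisfy $|\eta(x)|\le x\|\eta\|_Y$. By the Lax–Milgram lemma, the problem
$$\int(\eta'\zeta'+k\eta\zeta)\,\frac{dx}x=-\int kf_0\zeta\,\frac{dx}x\qquad\text{for all }\zeta\in Y$$
has a unique solution. It depends continuously on $k$, and $\|\eta\|_Y\le\int k|f_0|\,dx$. The solution obeys
$$\frac{\eta'(x)}x=-\int_x^\infty kf\,\frac{dt}t .$$
Hence $\|\eta'/x\|_\infty\le\int k|f|\,dt/t$ and $\|\eta\|_\infty\le\frac12\int k|f|\,t\,dt$. It follows that
$$U(\nu,\varphi):=\frac{f^2-f_0^2}{x^2}=\frac{\eta\,(2f_0+\eta)}{x^2}$$
is a continuous map into $L^\infty$. It is bounded on bounded sets, and it is $O(\|\varphi\|^2)$ at $\varphi=0$ for bounded $\nu$. The magnetization $M=2\pi\eta(\infty)$ is also continuous.

The scalar field equation becomes
$$\varphi=\nu\mathcal L^{-1}\varphi-\mathcal L^{-1}(U\varphi+\nu\varphi^3).$$
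Since $\mathcal H\subset L^6$, the theorem of [12] applies. A solution with $\nu>0$ and $\varphi\ne0$ has $\varphi e^{iN\theta}\in H^2(\mathbb R^2)$, so it is a localized solution. Let $\mathcal C_{N,n}$ be the component of $(\lambda/H_{N,n},0)$.

*Nodes.* At each point of $\mathcal C_{N,n}$, the number $\nu$ is an eigenvalue of $\mathcal L+U+\nu\varphi^2$. The eigenvalues of this operator are simple, and by the min–max principle they depend continuously on $(\nu,\varphi)$. So the index of $\nu$ among them is locally constant, and therefore equals $n$.

By Sturm's oscillation theorem, every nonzero $\varphi$ in $\mathcal C_{N,n}$ has $n$ nodes. For the same reason the component contains no other point $(\nu_1,0)$, so it is unbounded. It does not meet $\nu=0$, where $U=0$ and $\mathcal L>0$.

*The far end.* Theorem 1 and Lemma 3 give $c\le H\le\Lambda$, so $\nu$ is bounded. By (4.1), $\|\varphi\|$ is bounded as long as $L$ is. Hence $L$ is unbounded on $\mathcal C_{N,n}$. The remaining assertions follow from (4.4) and connectedness. ∎

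## 6. Approach to the thermodynamic critical field

The Appendix shows that the planar wall is unique. Its surface tension
$$\sigma=\int_{\mathbb R}\big[(h-H_c)^2-H_c^2\varphi^4\big]dx=2\int_{\mathbb R}\big[H_c^2(1-\varphi^2)^2-h^2\big]dx\tag{6.1}$$
has the sign of $1-2\lambda$. Put
$$\Sigma_n=\sigma+\tfrac83nH_c,\qquad R=\sqrt{-M/(\pi H)} .$$

**Theorem 3.** *Fix $\lambda,N,n$. Along any sequence of localized solutions with $M\to-\infty$,*
$$R\,(H_c^2-H^2)\to\Sigma_n,\qquad \mathcal G/R\to\tfrac12\Sigma_n .\tag{6.2}$$
*The nodes eventually lie in $(R-C\log R,\,R)$, and their distances from $R$ and from each other tend to infinity. On bounded sets, a subsequence converges to a nodeless vortex of winding $N$, or to the Meissner state if $N=0$.*

In particular, when $\Sigma_n\ne0$,
$$M\sim-\frac{\pi\Sigma_n^2}{4H_c(H-H_c)^2},\qquad \mathcal G\sim\frac{\Sigma_n^2}{4H_c(H_c-H)} .$$

*Proof.* By (4.4), $L\to\infty$, $R=L+O(1)$ and $H\to H_c$. We pass freely to subsequences. Lemma 3 gives local $C^1$ compactness of the solutions and of their translates.

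*Step 1: the core.* The solutions converge locally to a solution of (2.1) with $f(0)=N$. By Lemma 3, the functions $A$, $\varphi'$ and $1-\varphi^2$ of the limit decay exponentially, so $P(\infty)=0$. By Lemma 1, the limiting $|A|$ is nonincreasing.

If $N=0$, then $A\equiv0$. Lemma 2 with $r_1=0$ excludes $|\varphi(0)|<1$, so $\varphi\equiv\pm1$.

If $N\ne0$, then $r(A^2)'$ is strictly increasing and nonpositive, hence negative. A zero of $\varphi$ would be preceded by a positive local maximum of $|\varphi|$, and Lemma 2 would contradict $P(\infty)=0$. Thus the limit is nodeless, and all nodes tend to infinity.

*Step 2: the nodes are close to $L$.* Suppose a node $\rho$ satisfies $L-\rho\ge K\log\rho$, with $K$ a large constant. Choose $r\in[\rho,\rho+K\log\rho]$ with $d(r)\ge K\log\rho/(2n+2)$. By (4.1) and (4.2), both $r^2E(r)$ and $\int_0^rh^2t\,dt$ are bounded. On the other hand $\int_0^r(1-\varphi^2)^2t\,dt\ge c\rho$, because $\varphi(\rho)=0$ and $|\varphi'|\le C$. This contradicts (2.3). Hence $L-\rho\le C\log L$.

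*Step 3: the wall and the kinks.* The translates by $L$ converge to a planar wall in the sense of the Appendix. A wall has no zeros, so $L-\rho\to\infty$ for every node $\rho$.

By (4.1) and (4.2), the translates by $\rho$ converge to a solution with $A=0$ and $\varphi''=\lambda(\varphi^2-1)\varphi$, where $\varphi(0)=0$ and $\varphi^2\to1$ at both ends. This solution is $\pm\tanh(H_cx)$. It has a single zero, which is simple, so the distances between nodes tend to infinity.

*Step 4: the integrals.* Multiplying the scalar equation by $r\varphi$ and integrating gives $\mathcal G=\int[(h-H)^2-H_c^2\varphi^4]\,r\,dr$. Therefore
$$\mathcal G+\tfrac12(H_c^2-H^2)L^2=\int_0^\infty\big[(h-H)^2-H_c^2\varphi^4+(H_c^2-H^2)(1-\chi)\big]r\,dr.\tag{6.3}$$
The brackets in (4.3) and (6.3) are $O(e^{-cd})$. Divide both identities by $L$ and apply dominated convergence around $L$ and around each node. The core contributes $O(1/L)$.

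By (6.1), the wall contributes $\sigma/2$ to (4.3) and $\sigma$ to (6.3). Each kink contributes, respectively,
$$H_c^2\int\big(1-\tanh^2H_cx\big)^2dx=\tfrac43H_c,\qquad H_c^2\int\big(1-\tanh^4H_cx\big)\,dx=\tfrac83H_c .$$
This proves (6.2). ∎

**Corollary 1.** *Suppose $\Sigma_n(H_{N,n}-H_c)>0$. Then $\mathcal C_{N,n}$ contains a solution with $H=H_c$. For every $H$ sufficiently close to $H_c$ on the side opposite to $H_{N,n}$, it contains at least two solutions with different magnetizations. The hypothesis holds whenever $n=0$ and $1<\sqrt{2\lambda}<2N+1$.*

*Proof.* By (6.2) there is $M_0<0$ such that $\Sigma_n(H_c-H)>0$ when $M\le M_0$, and $|H-H_c|\ge\delta>0$ when $M=M_0$. Connectedness gives a solution at $H_c$.

Let $H'$ satisfy $\Sigma_n(H_c-H')>0$ and $|H'-H_c|<\delta$. The open subset of $\mathcal C_{N,n}$ where $\Sigma_n(H-H')>0$ splits into two nonempty parts, with $M>M_0$ and $M<M_0$. Their closures avoid $M=M_0$. By connectedness each part has a boundary point, and at that point $H=H'$. Finally, $1<\sqrt{2\lambda}<2N+1$ means $\sigma<0$ and $H_{N,0}<H_c$. ∎

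## 7. Nodeless solutions

In this section $N=-m\le0$ is real, $\varphi>0$ and $u=\log\varphi$.

**Theorem 4.** *Let $N\le0$ be an integer. For $\lambda\ne\frac12$, a nodeless localized solution with winding $N$ exists if and only if $H$ lies strictly between $H_c$ and $H_{c_2}$. For $\lambda=\frac12$, such solutions exist only at $H=\frac12$, and all of them satisfy the Bogomolny equations $w=S=0$.*

We first establish two structural properties.

**Lemma 4.** *The function $u$ is strictly concave in $s=r^2/2$.*

*Proof.* In the variable $s$, the equations read $f_{ss}=\varphi^2f/2s$ and
$$2su_{ss}+2u_s+2su_s^2=V:=f^2/2s+\lambda(\varphi^2-1).$$
Put $K=2s\varphi^2u_{ss}$. Then $K_s=\varphi^2(V_s-2u_{ss}-2u_s^2)$. Differentiating again gives
$$(\varphi^{-2}K_s)_s+\frac{K_s}{s\varphi^2}=\frac K{s^2\varphi^2}+V_{ss},$$
where
$$V_{ss}=\frac{\varphi^2f^2}{2s^2}+\frac{(f_s-f/s)^2}s+2\lambda\varphi^2(u_{ss}+2u_s^2).$$
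Wherever $K\ge0$ we have $V_{ss}>0$, because $f$ and $f_s$ do not vanish together. So $K$ has no nonnegative interior maximum.

Also $K=\varphi^2V-2\varphi\varphi'/r-\varphi'^2$ tends to $0$ at infinity. Near the origin, (2.2) shows that $K<0$ if $m>0$, while $K\to0$ if $m=0$. Hence $K<0$. ∎

It follows that there is $r_1\ge0$ with $\varphi'>0$ on $(0,r_1)$ and $\varphi'<0$ on $(r_1,\infty)$. If $m=0$, then $r_1=0$. By Lemmas 1 and 4, the function
$$g=\frac f{r^2}-\frac{u'}r$$
is strictly increasing. We have $E'=2g\varphi w$ and $Q_+'=\varphi w$. For $m>0$, (2.2) gives $E(0)=h(0)^2-H_c^2$ and $Q_+(0)=h(0)$. Therefore
$$\int_0^\infty\varphi w\,dr=H-h(0),\qquad \int_0^\infty2g\varphi w\,dr=H^2-h(0)^2=\int_0^\infty2Q_+\varphi w\,dr.\tag{7.1}$$

**Lemma 5.** *If $\lambda=\frac12$, then $w\equiv0$. Otherwise let $\epsilon=\operatorname{sgn}(2\lambda-1)$. Then the zeros of $w$ are isolated, and there is $r_2\in[0,\infty)$ such that $\epsilon w\le0$ on $(0,r_2)$ and $\epsilon w\ge0$ on $(r_2,\infty)$.*

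*Proof.* The product $\omega w$ vanishes at both ends of each component of $\{w\ne0\}$. By (2.5), on a component where $w>0$, the function $S$ takes a positive value and later a negative one. On a component where $w<0$ the order is reversed. For $\lambda=\frac12$ both cases contradict $S'=\varphi w$.

Let $\lambda\ne\frac12$. The analytic function $w$ is not identically zero, since otherwise (2.5) would give $\varphi'\equiv0$. We have
$$\epsilon S'=\varphi\,\epsilon w+|2\lambda-1|\varphi\varphi'.$$
Hence no component of $\{\epsilon w<0\}$ lies in $(r_1,\infty)$, and no component of $\{\epsilon w>0\}$ lies in $(0,r_1)$. So a positive component of $\epsilon w$ cannot precede a negative one.

It remains to exclude that $\epsilon w\le0$ everywhere. For $m=0$ this is already done, because $r_1=0$. For $\lambda>\frac12$, Theorem 1 gives $S(\infty)<0$, so $w>0$ for large $r$. For $\lambda<\frac12$ and $m>0$, the inequality $w\ge0$ would give $g\le2f/r^2<h<Q_+$, contrary to (7.1). ∎

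*Proof of Theorem 4.* Existence follows from Theorem 2, since $H_{N,0}=H_{c_2}$. For $\lambda=\frac12$, Lemma 5 gives $w=S=0$, so $H=\frac12$. In view of Theorem 1, two lower bounds remain.

*For $\lambda>\frac12$ we show $H>H_c$.* Lemma 5 and (2.5) give $S(r_2)\ge0$. Let $r_3\ge r_2$ be minimal with $g>0$ on $(r_3,\infty)$. On $(r_2,r_3)$ we have $\varphi'\ge|A|\varphi$, so $S'\ge0$. Thus at $r_3$,
$$h\ge\lambda(1-\varphi^2)\ge H_c(1-\varphi^2),\qquad \varphi'^2=A^2\varphi^2 .$$
So $E(r_3)\ge0$. Beyond $r_3$ the function $E$ is strictly increasing, and hence $H^2-H_c^2>0$.

*For $\lambda<\frac12$ we show $H>\lambda$.* The function $y=-u'$ satisfies $y'=y^2-y/r+W$, and $y/r$ increases. If $y/r$ exceeded $H/2$ anywhere, then $y'\ge cy^2$ for large $r$, and $y$ would blow up. So $y\le Hr/2$, and $S'=\varphi^2(A-2\lambda y)>0$ for large $r$. If $H\le\lambda$, it follows that $S<0$, and hence $w>0$, for large $r$. This contradicts Lemma 5. ∎

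**Corollary 2.** *Localized solutions exist if and only if $0<H<\max(H_c,H_{c_2})$ for $\lambda\ne\frac12$, and if and only if $0<H\le\frac12$ for $\lambda=\frac12$. At each such field there are infinitely many.*

*Proof.* Necessity is Theorem 1. For $H<H_c$, use Theorem 2 with $N=0$ and all large $n$. For $H_c<H<H_{c_2}$, and for $H=\lambda=\frac12$, use Theorem 4 with all $N\le0$. For $H=H_c<H_{c_2}$, use Corollary 1 with all large $N$. ∎

The next inequality determines the ordering of the energies.

**Lemma 6.** *If $\lambda>\frac12$ and $m>0$, then $h(0)<H$.*

*Proof.* If $r_2=0$, this follows from the first identity in (7.1). Otherwise $w(r_2)=0$, so $g(r_2)=2f(r_2)/r_2^2<H$ by Lemma 1. Since $g$ increases and $w$ changes sign only at $r_2$,
$$0<\int_0^\infty2\big(g-g(r_2)\big)\varphi w\,dr=\big(H-h(0)\big)\big(H+h(0)-2g(r_2)\big).$$
If $h(0)\ge H$, the last factor is positive and the product is nonpositive, a contradiction. ∎

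## 8. Comparison of Gibbs free energies

For real $m\ge0$, let $G(m)$ be the infimum of $\mathcal G$ over all pairs $(f,\varphi)$ such that $f(0)=-m$ and $h-H$, $\varphi$, $\varphi'$, $A\varphi$ belong to $L^2(r\,dr)$. This class contains all localized solutions of winding $-m$.

**Theorem 5.** *Let $H_c<H<H_{c_2}$. Then $G(m)$ is attained by a nodeless localized solution, and*
$$0>G(0)>G(1)>G(2)>\cdots,\qquad G(m)\le-\frac{(\lambda-H)^2}{\lambda H}\sqrt{\pi m}\quad(m=1,2,\dots).$$

*Proof.* *Upper bound.* Take $f=-m+Hr^2/2$ and $\varphi=t\,r^me^{-Hr^2/4}$. Then
$$\mathcal G=\int\big[(H-\lambda)\varphi^2+\tfrac\lambda2\varphi^4\big]r\,dr,$$
which is negative for small $t$. For integer $m$, minimizing over $t$ gives $-\frac{(\lambda-H)^2}{\lambda H}\,4^m/\binom{2m}m$. The stated bound follows from $\binom{2m}m\le4^m/\sqrt{\pi m}$.

*Existence.* We minimize jointly over $(f,\varphi)$ and over $m$ in a compact interval, possibly a single point. Norms are taken in $L^2(r\,dr)$. We have
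$$|f+m-Hr^2/2|\le r\|h-H\|,\tag{8.1}$$
so $A\to\infty$. Let $D\ge1$ be minimal with $A\ge2\sqrt\lambda$ on $[D,\infty)$. Then
$$\mathcal G\ge\|h-H\|^2+\|\varphi'\|^2+\tfrac34\|A\varphi\|^2-\tfrac12H_c^2D^2 .$$
If $D>1$, then $f(D)=2\sqrt\lambda D$, and
$$\|h-H\|^2\ge\int_0^D(H^2-2Hh)\,r\,dr=\tfrac12H^2D^2-2H\big(2\sqrt\lambda D+m\big).$$
Since $H>H_c$, the number $D$ and the three norms are bounded along a minimizing sequence. By (8.1), $\|r\varphi\|$ is bounded as well.

Thus a subsequence of $\varphi$ converges strongly in $L^2\cap L^4$, and $f$ converges locally uniformly. Lower semicontinuity gives a minimizer. We may replace $\varphi$ by $\min(|\varphi|,1)$. The minimizer solves (2.1), and $\varphi\not\equiv0$ because $\mathcal G<0$. Hence $\varphi>0$ for $r>0$.

As a radial $H^1$ function, $\varphi$ tends to zero at infinity. Moreover $h'=\varphi^2A$ is integrable. Indeed, $|A|\le CrA^2$ near infinity, and also near $0$ if $m>0$. If $m=0$, then $A$ is bounded near $0$ by (8.1). So $h$ is bounded and tends to $H$, and the minimizer is a localized solution.

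*Monotonicity.* Let $0<m_1<m_2$, and take any minimizer over $m\in[m_1,m_2]$. Replacing $f$ by $f-t$ raises $m$ by $t$ and changes $\mathcal G$ by
$$-2t\int_0^\infty\varphi^2A\,dr+t^2\int_0^\infty\varphi^2\frac{dr}r=-2t\big(H-h(0)\big)+O(t^2).$$
By Lemma 6 this is negative for small $t>0$. So every minimizer has $m=m_2$, and $G(m_2)<G(m_1)$.

Finally, a logarithmic cutoff makes the minimizer for $m=0$ vanish near the axis, with arbitrarily small change of $\mathcal G$. Replacing $f$ by $f-m$ then shows that $\limsup_{m\downarrow0}G(m)\le G(0)$. Hence $G(1)<G(\frac12)\le G(0)$. ∎

## 9. Discussion and conclusion

The families computed in [3] correspond to the cases $|N|\le1$, $n\le1$ of Theorem 2. Theorem 5 proves one energetic claim of that paper on the whole interval $(H_c,H_{c_2})$: the lowest flux tube lies below every type B solution. It also shows that the stronger claim fails once higher windings are admitted, since every localized solution is undercut by another.

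The published data agree with Theorem 3. For $\kappa=1$, the largest type B solutions tabulated in [3] have $(M/2\pi,H)=(-319.8,\,0.71216)$ for $n=0$ and $(-399.1,\,0.67282)$ for $n=1$. These give $R(H_c^2-H^2)\approx-0.215$ and $1.630$. The difference is $1.845$, against the limiting value $\frac83H_c\approx1.886$. Corollary 1 explains why the tabulated nodeless family that starts at $H=\frac13$ rises to about $0.730$ before returning towards $H_c\approx0.707$.

We have not proved that the sets $\mathcal C_{N,n}$ are smooth curves, or that the solution in Theorem 4 is unique. Stability under perturbations without cylindrical symmetry and the oscillating solutions of [3] are not treated here.

## Appendix: The planar wall

Existence, uniqueness and monotonicity of the wall go back to [10], and the sign of $\sigma$ is classical. We include proofs in the form needed above.

By a *wall* we mean a solution on $\mathbb R$ of $\varphi''=-W\varphi$, $A''=\varphi^2A$, with $h=A'$, such that:

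- $1-\varphi^2$, $\varphi'$, $A$ and $h$ decay exponentially at $-\infty$;
- $\varphi$, $\varphi'$ and $h-H_c$ decay exponentially at $+\infty$.

One is produced in Step 3 of Theorem 3.

*Monotonicity.* Since $AA'$ increases from $0$, we have $A,A'>0$. Lemma 2 holds without the term in $1/r$, and therefore also for decreasing $x$. A positive local maximum of $|\varphi|$ would thus contradict $P(-\infty)=0$. Hence $\varphi$ has no zeros, and we may take $\varphi>0$ and $\varphi'\le0$.

*Uniqueness.* Each wall has $A\sim\alpha e^x$ at $-\infty$, with $\alpha>0$. Translate two walls so that their constants $\alpha$ agree. Then $a=\log(A_1/A_2)$ and $v=\log(\varphi_1/\varphi_2)$ vanish at $-\infty$, and
$$(A_1A_2a')'=A_1A_2(\varphi_1^2-\varphi_2^2),\qquad (\varphi_1\varphi_2v')'=\varphi_1\varphi_2\big[A_1^2-A_2^2+\lambda(\varphi_1^2-\varphi_2^2)\big].$$

Suppose $v(x_0)=0$ with $x_0$ very negative. For a small fixed $\gamma>0$, put $B=\sup_{x\le x_0}e^{-\gamma x}|v|<\infty$. The first equation gives $|a|\le CBe^{\gamma x}$. The right side of the second has the form $qv+O(e^{2x})a$ with $q\ge\lambda$. Comparison with a multiple of $e^{\gamma x}$ gives $B\le Ce^{2x_0}B$. So $B=0$, and the walls coincide.

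Otherwise $v$ has a fixed sign near $-\infty$, say $v>0$. Integrating the two equations from $-\infty$ shows that $a$ and $v'$ are positive as long as $v$ is, hence everywhere. Then $\varphi_1\varphi_2v'=\varphi_1'\varphi_2-\varphi_1\varphi_2'$ is positive and increasing. This contradicts its decay at $+\infty$.

*Surface tension.* For the wall $E\equiv0$. Integration by parts gives
$$\int h(h-H_c)=-\int A^2\varphi^2,\qquad 2H_c^2\int\varphi^2(1-\varphi^2)=\int(\varphi'^2+A^2\varphi^2).$$
We also have the algebraic identity
$$(h-H_c)^2-H_c^2\varphi^4=2h(h-H_c)+\big[H_c^2(1-\varphi^2)^2-h^2\big]+2H_c^2\varphi^2(1-\varphi^2).$$
Together these show that both expressions in (6.1) equal
$$2\int(\varphi'^2-A^2\varphi^2)=2\int w\,(\varphi'-A\varphi).$$
Identity (2.5) holds with $\omega=\exp(-\int_{-\infty}^xA)$. The argument of Lemma 5, with $r_1=-\infty$, gives $w\equiv0$ for $\lambda=\frac12$. For $\lambda\neq\frac12$ it gives $(2\lambda-1)w\ge0$ and $w\not\equiv0$. Since $\varphi'-A\varphi<0$, the surface tension has the sign of $1-2\lambda$.

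## References

1. A. A. Abrikosov, Sov. Phys. JETP **5** (1957) 1174.
2. H. B. Nielsen and P. Olesen, Nucl. Phys. B **61** (1973) 45.
3. Yu. N. Obukhov and F. E. Schunck, *Regular solutions in Abelian gauge model*, arXiv:hep-th/9607128; see also arXiv:hep-th/9606131.
4. M. S. Berger and Y. Y. Chen, J. Funct. Anal. **82** (1989) 259.
5. S. Gustafson and I. M. Sigal, *The stability of magnetic vortices*, Commun. Math. Phys. **212** (2000) 257.
6. K. Murakami, *Uniqueness of axisymmetric vortices in the magnetic Ginzburg–Landau equations*, arXiv:2611.11360.
7. P. Bauman, D. Phillips and Q. Tang, Arch. Rational Mech. Anal. **142** (1998) 1.
8. M. Sauvageot, *Classification of symmetric vortices for the Ginzburg–Landau equation*, Differential Integral Equations **19** (2006) 721.
9. J. Govaerts, G. Stenuit, D. Bertrand and O. van der Aa, *Annular vortex solutions to the Landau–Ginzburg equations in mesoscopic superconductors*, arXiv:cond-mat/9908451.
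10. S. J. Chapman, S. D. Howison, J. B. McLeod and J. R. Ockendon, Proc. Roy. Soc. Edinburgh A **119** (1991) 117.
11. V. Hakim, A. Lemaître and K. Mallick, *Giant vortices in the Ginzburg–Landau description of superconductivity*, arXiv:cond-mat/0112413.
12. P. H. Rabinowitz, *Some global results for nonlinear eigenvalue problems*, J. Funct. Anal. **7** (1971) 487.
13. E. B. Bogomolny, Sov. J. Nucl. Phys. **24** (1976) 449.
14. A. Jaffe and C. Taubes, *Vortices and Monopoles*, Birkhäuser, 1980.
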